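\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bC}{{\bf C}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{A short proof of variance reduction by diffusion approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Garnier and Mertz on control variates for differential equations forced by a fast Ornstein-Uhlenbeck process. We replace the state of the system by the point at which it would come to rest if the Brownian motion and the slow drift were switched off. This change of variables does not depend on the small parameter and it cancels the large terms exactly. The new variable solves the limit equation with slightly perturbed coefficients, so that the strong error follows from Gronwall's inequality and the weak error from the backward Kolmogorov equation. Two examples show that the rates need hypotheses on the coefficients that are missing from the original statement.
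\end{abstract}

\section{Introduction}

In this paper we study the Monte Carlo estimation of an expectation for a system forced by a colored noise with correlation time $\eps^2$. Garnier and Mertz \cite{GM} drive the white-noise limit of the system with the Brownian motion that generates the colored noise, and they use this limit as a control variate. Their main result \cite[Proposition 2.1]{GM} says that the asymptotic variance is then of order $\eps^2$, and that optimizing the weight of the control variate changes it only by $O(\eps^4)$. It rests on a convergence result for the paths \cite[Proposition 3.5]{GM} and on two error estimates \cite[Lemma 3.8]{GM}. The method has since been applied to plastic deformation \cite{IMMW} and to dry friction \cite{Guo}.

The difficulty comes from the forcing, which has size $1/\eps$. The usual remedy is the perturbed test function method \cite{Kus,FGPS}. In \cite{GM} two correctors are built from Poisson equations and the limit is identified through a martingale problem. The rates are then deduced from decorrelation estimates for products of up to three components of the noise. Poisson equations are also the basis of recent general error bounds \cite{XZ}. A pathwise alternative is to integrate by parts repeatedly \cite{PS}. In both approaches the removal of one large term creates new oscillating terms, which have to be treated in turn.

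Here all large terms are removed at once. When the noise is multiplied by $\eps$, they combine into a single vector field, and we project the system along the flow of this field. One application of It\^o's formula gives the limit equation up to an error proportional to the rescaled noise. We need no Poisson equation, no tightness argument and no martingale problem. The only decorrelation property that we use is the formula for the conditional mean of the noise.

The idea of projecting along a fast flow is due to Katzenberger \cite{Kat}, who used it to prove limit theorems for equations forced onto a manifold; see also \cite{FN}, and \cite{HNS} for rates in the case of affine constraints. We borrow the idea and use none of these theorems. For a scalar noise the projection is the flow of the diffusion field, a device that goes back to Doss \cite{Doss} and Sussmann \cite{Sus}; see \cite{Bre} for error estimates in that regime. The use of the backward equation for weak errors is classical \cite{TT}. Our contribution is the observation that this projection yields the whole theorem, including both rates, for multidimensional, degenerate and non-commuting noise.

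The hypotheses require a comment. We prove the asymptotic normality and the convergence under exactly the assumptions of \cite{GM}. Under these assumptions alone, however, the two rates are false, as we show by examples. We prove the rate $\eps^2$ whenever the limit drift is Lipschitz, which is automatic if the diffusion field is bounded or affine. We prove the rate $\eps^4$ when, in addition, the coefficients are smooth, a property that the proof in \cite{GM} uses implicitly.

Section \ref{sec:main} contains the main result and its reduction to error estimates. Section \ref{sec:proj} introduces the projection and states these estimates. Section \ref{sec:ex} gives the two examples, and Section \ref{sec:conc} is a concluding remark. The proofs of the statements of Section \ref{sec:proj} are in the appendices.

\section{Main results}
\label{sec:main}

Fix $T>0$ and let $\eps\in(0,1]$. The processes $X^\eps$ in $\RR^n$ and $\eta^\eps$ in $\RR^d$ solve
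\begin{equation}
\label{eq:sys}
\frac{\dd X^\eps}{\dd t}=b(X^\eps)+\frac1\eps\sigma(X^\eps)\eta^\eps,\quad X_0^\eps=x_0,
\qquad
\dd\eta^\eps=-\frac{\bA}{\eps^2}\eta^\eps\,\dd t+\frac{\bK}{\eps}\,\dd W ,
\end{equation}
where $W$ is a $d'$-dimensional Brownian motion. As in \cite{GM}, $b$ is Lipschitz, the $n\times d$ matrix $\sigma$ is of class $\mathcal C^2$ with bounded derivatives, and the eigenvalues of $\bA$ have positive real parts. Here and below, ``bounded derivatives'' refers to derivatives of order at least one, so $\sigma$ may grow linearly. The noise is stationary: $\eta^\eps_0=\eta_0$ is independent of $W$ and has law $\mathcal N(0,\bC)$, with
\begin{equation}
\label{eq:C}
\bC\triangleq\int_0^\infty e^{-\bA s}\bK\bK^Te^{-\bA^Ts}\,\dd s .
\end{equation}
The limit process is driven by the same Brownian motion:
\begin{equation}
\label{eq:lim}
\dd X^0=\tb(X^0)\,\dd t+\Gamma(X^0)\,\dd W,\qquad X^0_0=x_0,
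\end{equation}
\begin{equation}
\label{eq:coef}
\Gamma\triangleq\sigma\bA^{-1}\bK,\qquad
\tb_j\triangleq b_j+\sum_{i=1}^n\big((\partial_{x_i}\sigma)\bA^{-1}\bC\sigma^T\big)_{ji}.
\end{equation}
These coefficients are locally Lipschitz with linear growth, so $X^0$ is well defined and has moments of all orders. The rates involve the following hypotheses.
\begin{itemize}
\item[(H1)] $\tb$ is Lipschitz. This holds in particular if $\sigma$ is bounded or affine.
\item[(H2)] $b$ is of class $\mathcal C^3$ and $\sigma$ is of class $\mathcal C^4$, with bounded derivatives.
\end{itemize}

Let $F$ be a real function on $\mathcal C([0,T];\RR^n)$. We write $F^\eps=F(X^\eps)$, $F^0=F(X^0)$, $I^\eps=\EE[F^\eps]$ and $I^0=\EE[F^0]$. For the estimators to make sense we assume that $F^\eps$ and $F^0$ are square integrable and that $\Var(F^0)>0$. Given $N$ independent copies of $(F^\eps,F^0)$, let $\hat I^\eps_N$ and $\hat I^0_N$ be the empirical means, and let $\hat\rho_N^\eps$ be the empirical version of
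$$
\rho^\eps\triangleq\Cov(F^\eps,F^0)/\Var(F^0).
$$
The control variate estimator of $I^\eps$ and its optimized version are
$$
\hat J^\eps_N\triangleq\hat I^\eps_N-(\hat I^0_N-I^0),\qquad
\hat K^\eps_N\triangleq\hat I^\eps_N-\hat\rho^\eps_N(\hat I^0_N-I^0).
$$
We set $\sigma^2_{J^\eps}\triangleq\Var(F^\eps-F^0)$ and $\sigma^2_{K^\eps}\triangleq\Var(F^\eps-\rho^\eps F^0)$. The letter $c$ denotes constants that do not depend on $\eps\in(0,1]$ or on $t\in[0,T]$.

\begin{prop}
\label{prop:main}
\begin{enumerate}
\item As $N\to\infty$, $\sqrt N(\hat J^\eps_N-I^\eps)$ and $\sqrt N(\hat K^\eps_N-I^\eps)$ converge in distribution to $\mathcal N(0,\sigma^2_{J^\eps})$ and $\mathcal N(0,\sigma^2_{K^\eps})$, respectively, and $\sigma^2_{K^\eps}\le\sigma^2_{J^\eps}$.
\item If $F$ is bounded and continuous, then $\sigma^2_{J^\eps}$ and $\sigma^2_{K^\eps}$ tend to zero as $\eps\to0$.
\item If {\rm(H1)} holds and $F(X)=f(X_T)$ with $f$ Lipschitz, then
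$\sigma^2_{K^\eps}\le\sigma^2_{J^\eps}\le c\eps^2$.
\item If moreover {\rm(H2)} holds and $f$ is of class $\mathcal C^3$ with bounded derivatives, then
$$0\le\sigma^2_{J^\eps}-\sigma^2_{K^\eps}\le c\eps^4 .$$
\end{enumerate}
\end{prop}

\begin{proof}
The reduction to error estimates is that of \cite{GM}. We have
$$
\hat K^\eps_N-I^\eps=\big[(\hat I^\eps_N-I^\eps)-\rho^\eps(\hat I^0_N-I^0)\big]-(\hat\rho^\eps_N-\rho^\eps)(\hat I^0_N-I^0),
$$
and $\hat\rho^\eps_N\to\rho^\eps$ almost surely. The central limit theorem and Slutsky's theorem give the two limits. Expanding the variances gives
\begin{equation}
\label{eq:gap}
\sigma^2_{J^\eps}-\sigma^2_{K^\eps}=\frac{\Cov(F^\eps-F^0,F^0)^2}{\Var(F^0)} ,
\end{equation}
which completes item 1. Since $\sigma^2_{J^\eps}\le\EE[(F^\eps-F^0)^2]$, items 2 and 3 follow from the two parts of Proposition \ref{prop:strong}, with dominated convergence for item 2. Finally, Lemma \ref{lem:weak} applied to $\phi(y,z)=(f(y)-f(z))(f(z)-I^0)$ shows that the covariance in \eqref{eq:gap} is $O(\eps^2)$. This is item 4.
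\end{proof}

Item 3 is false without (H1) and item 4 is false without (H2); see Section \ref{sec:ex}. We do not claim that the number of derivatives in (H2) is minimal.

\section{Diffusion approximation by projection along the fast flow}
\label{sec:proj}

We write $X=X^\eps$ and $V=\eps\eta^\eps$. Then \eqref{eq:sys} reads
\begin{equation}
\label{eq:XV}
\dd X=b(X)\,\dd t+\frac1{\eps^2}\sigma(X)V\,\dd t,\qquad
\dd V=\bK\,\dd W-\frac1{\eps^2}\bA V\,\dd t .
\end{equation}
The large terms form the vector field $(\sigma(x)v,-\bA v)$. Its trajectory from $(x,v)$ is $(y_s,e^{-\bA s}v)$, where
\begin{equation}
\label{eq:flow}
y_s=x+\int_0^s\sigma(y_r)e^{-\bA r}v\,\dd r .
\end{equation}
The projection is the end point of this trajectory:
$$
\Phi(x,v)\triangleq\lim_{s\to\infty}y_s .
$$
It does not depend on $\eps$. For instance, $\Phi(x,v)=x+\sigma\bA^{-1}v$ when $\sigma$ is constant.

We call a function of $(x,v)$ \emph{tame} if it is bounded by $c(1+\|x\|)^qe^{q\|v\|}$ for some $q$. We call it \emph{$\mathcal C^k$-tame} if it is of class $\mathcal C^k$ and its derivatives of orders $0,\dots,k$ are tame. We write $O(v)$ for a function bounded by $\|v\|$ times a tame function. The columns of $\bK$ are denoted by $K_1,\dots,K_{d'}$.

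\begin{lem}
\label{lem:phi}
If $\sigma$ is of class $\mathcal C^k$ with bounded derivatives, $k\ge2$, then $\Phi$ is well defined and $\mathcal C^k$-tame. It satisfies
\begin{equation}
\label{eq:inv}
D_x\Phi(x,v)\,\sigma(x)v-D_v\Phi(x,v)\,\bA v=0 ,
\end{equation}
and, with $\Phi$ and its derivatives evaluated at $(x,v)$,
\begin{equation}
\label{eq:taylor}
\begin{gathered}
\Phi=x+O(v),\qquad D_x\Phi={\bf I}+O(v),\qquad D_v\Phi\,\bK=\Gamma(x)+O(v),\\
\frac12\sum_{j=1}^{d'}D^2_v\Phi[K_j,K_j]=\tb(x)-b(x)+O(v).
\end{gathered}
\end{equation}
\end{lem}

\begin{lem}
\label{lem:mom}
For every $p\ge2$, $\EE[\|X^\eps_t\|^p]$ is bounded uniformly in $\eps\in(0,1]$ and $t\in[0,T]$.
\end{lem}

These lemmas are proved in Appendices \ref{app:phi} and \ref{app:mom}. We now set
$$
Y_t\triangleq\Phi(X_t,V_t)
$$
and apply It\^o's formula. By \eqref{eq:inv} the terms in $\eps^{-2}$ cancel, and what remains is
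\begin{equation}
\label{eq:Y}
Y=X+r_0(X,V),\qquad
\dd Y=\big[\tb(Y)+r_1(X,V)\big]\dd t+\big[\Gamma(Y)+r_2(X,V)\big]\dd W ,
\end{equation}
where
$$
r_0\triangleq\Phi-x,\qquad
r_1\triangleq D_x\Phi\,b+\frac12\sum_{j=1}^{d'}D_v^2\Phi[K_j,K_j]-\tb(\Phi),\qquad
r_2\triangleq D_v\Phi\,\bK-\Gamma(\Phi).
$$
Under (H1), the functions $r_0,r_1,r_2$ are $O(v)$ by \eqref{eq:taylor}.

We write $\cO(\eps^k)$ for a random variable whose $L^p$ norm is at most $c_p\eps^k$ for every finite $p$, uniformly in time. The law of $V_t$ is $\mathcal N(0,\eps^2\bC)$, so $V_t=\cO(\eps)$. By Lemma \ref{lem:mom} and H\"older's inequality, every tame function of $(X_t,V_t)$ is $\cO(1)$. Hence, under (H1),
\begin{equation}
\label{eq:small}
r_i(X_t,V_t)=\cO(\eps),\qquad i=0,1,2 .
\end{equation}
Thus \eqref{eq:Y} is a regular perturbation of the limit equation \eqref{eq:lim}. The two error estimates follow from this fact; they are proved in Appendices \ref{app:strong} and \ref{app:weak}.

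\begin{prop}
\label{prop:strong}
\begin{enumerate}
\item $\sup_{t\le T}\|X^\eps_t-X^0_t\|$ converges to zero in probability as $\eps\to0$.
\item Under {\rm(H1)}, $X^\eps_t-X^0_t=\cO(\eps)$.
\end{enumerate}
\end{prop}

\begin{lem}
\label{lem:weak}
Assume {\rm(H1)} and {\rm(H2)}. Let $\phi\in\mathcal C^3(\RR^{2n})$ have derivatives of polynomial growth. Then, for all $t\in[0,T]$,
$$
\big|\EE[\phi(X^\eps_t,X^0_t)]-\EE[\phi(X^0_t,X^0_t)]\big|\le c\eps^2 .
$$
\end{lem}

The choices $\phi(y,z)=g(z)(f(y)-f(z))$ and $\phi(y,z)=(f(y)-f(z))^2$ give the two estimates of \cite[Lemma 3.8]{GM}.

\section{Two examples}
\label{sec:ex}

The examples of this section explain the hypotheses and play no role in the proofs. Both satisfy all the assumptions of \cite{GM}. We drop the superscript of $\eta^\eps$ and take $d=3$, $d'=2$ and
$$
\dd\eta_1=\frac{\eta_2}{\eps^2}\,\dd t,\qquad
\dd\eta_2=-\frac{\eta_1+\eta_2}{\eps^2}\,\dd t+\frac{\sqrt2}{\eps}\,\dd W_1,\qquad
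\dd\eta_3=-\frac{\eta_3}{\eps^2}\,\dd t+\frac1\eps\,\dd W_2 .
$$
Then $\bC={\rm diag}(1,1,1/2)$ and
$$
\bA^{-1}\bK=\begin{pmatrix}\sqrt2&0\\0&0\\0&1\end{pmatrix},\qquad
\bA^{-1}\bC=\begin{pmatrix}1&1&0\\-1&0&0\\0&0&1/2\end{pmatrix}.
$$
In both examples $\dot X_1=\eta_2/\eps$ and $X_{1,0}=0$. Therefore $X_{1,t}=\eps(\eta_{1,t}-\eta_{1,0})$ and
$$
\int_0^1|X_{1,s}|\,\dd s=\eps m^\eps,\qquad m^\eps\triangleq\int_0^1|\eta_{1,s}-\eta_{1,0}|\,\dd s=\cO(1).
$$
For $s>0$ the law of $\eta_{1,s}-\eta_{1,0}$ tends to $\mathcal N(0,2)$, so $\EE[m^\eps]\to2/\sqrt\pi$. Moreover,
$$
m^\eps\ge\int_0^1|\eta_{1,s}|\,\dd s-\eta_{1,0}\int_0^1{\rm sign}(\eta_{1,s})\,\dd s ,
$$
and the right-hand side tends to $\sqrt{2/\pi}$ in probability by the ergodic theorem. Hence $\PP(m^\eps\ge1/2)\to1$.

\begin{example}[{\bf a Lipschitz drift does not give the rate $\eps^4$}]
Let $T=1$, $x_0=0$ and
$$
\dot X_1=\frac{\eta_2}\eps,\qquad \dot X_2=|X_1|,\qquad \dot X_3=\frac{\eta_3}\eps,\qquad f(x)=(1+\sin x_2)\sin x_3 .
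$$
Here $\sigma$ is constant, so (H1) holds. We have $X^0=(0,0,W_2)$, and $F^0=\sin W_{2,1}$ is centered. Since $X_{2,1}=\eps m^\eps$ is independent of $(X_3,W_2)$,
$$
\Cov(F^\eps-F^0,F^0)=\EE[\sin(\eps m^\eps)]\,\EE[F^0\sin X_{3,1}]+\EE[F^0(\sin X_{3,1}-F^0)].
$$
The last term is $O(\eps^2)$ by Lemma \ref{lem:weak} applied to the third equation alone. The first term is therefore equivalent to $2\eps\Var(F^0)/\sqrt\pi$, and \eqref{eq:gap} gives
$$
\sigma^2_{J^\eps}-\sigma^2_{K^\eps}\sim\frac4\pi\Var(F^0)\,\eps^2 .
$$
\end{example}

\begin{example}[{\bf the rate $\eps^2$ may fail when $\tb$ is not Lipschitz}]
The mechanism, a small error amplified at an unbounded random rate, is in the spirit of \cite{HHJ}. Let $T=2$, $x_0=(0,1,0,0,0)$, $f(x)=\arctan x_4\,\sin x_5+\cos x_5$ and
$$
\dot X_1=\frac{\eta_2}\eps,\quad
\dot X_2=X_2\frac{\eta_3}\eps,\quad
\dot X_3=X_2\frac{\eta_2}\eps,\quad
\dot X_4=|X_1|+\sin X_3\,\sin X_4\,\frac{\eta_1}\eps,\quad
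\dot X_5=\frac{\eta_1}\eps .
$$
We add a sixth coordinate $H$ with $\dot H=(\sin X_3)\,\eta_1/\eps$ and $H_0=0$. By \eqref{eq:coef} the limit is $X^0=(0,e^{W_2},0,0,\sqrt2W_1)$ and $H^0_t=\int_0^te^{W_{2,s}}\dd s$. The first part of Proposition \ref{prop:strong} gives, in probability,
$$
\Lambda^\eps\triangleq\min_{s\le1}(H_2-H_s)\longrightarrow\Lambda\triangleq\int_1^2e^{W_{2,s}}\,\dd s .
$$
Let $\theta$ solve $\dot\theta=\theta\dot H+|X_1|/2$ with $\theta_0=0$. Then $z=2\arctan\theta$ satisfies $\dot z\le|X_1|+\dot H\sin z$, so $X_4\ge z$ by comparison. Solving for $\theta$ gives
$$
X_{4,2}\ge2\arctan\big(\eps m^\eps e^{\Lambda^\eps}/2\big).
$$
Reversing the signs of $W_1$, $\eta_{1,0}$ and $\eta_{2,0}$ preserves the probability measure. It changes the signs of $X_1,X_3,X_5$ and leaves $X_2,X_4,F^0$ unchanged. The odd part of $F^\eps-\rho^\eps F^0$ under this symmetry is $\arctan X_{4,2}\,\sin X_{5,2}$, so $\sigma^2_{K^\eps}$ is at least the second moment of this variable. Fatou's lemma, applied along almost surely convergent subsequences, gives
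$$
\liminf_{\eps\to0}\frac{\sigma^2_{K^\eps}}{\eps^2}\ge\frac14\,\EE\big[e^{2\Lambda}\big]\,\EE\big[\sin^2(\sqrt2W_{1,2})\big]=\infty .
$$
The last equality holds because $\Lambda\ge\exp\int_1^2W_{2,s}\,\dd s$ by Jensen's inequality, and a lognormal variable has no exponential moment.
\end{example}

\section{Concluding remark}
\label{sec:conc}

When $\sigma$ is constant, $\Phi$ is linear and $r_2=0$. Lemma \ref{lem:phi} is then immediate, and \eqref{eq:Y} reduces to the familiar formula for the integral of the noise (see for instance \cite{Guo}). The projection extends that exact formula to multiplicative noise, and the drift correction $\tb-b$ appears as its It\^o term. The extensions to differential inclusions in \cite[Sections 5--6]{GM} are separate results, and we make no claim about them.

\appendix

\section{Proof of Lemma \ref{lem:phi}}
\label{app:phi}

Choose $\lambda>0$ such that $\|e^{-\bA s}\|\le ce^{-2\lambda s}$. In the time variable $\tau=1-e^{-\lambda s}$, Eq.~\eqref{eq:flow} becomes $\dd y/\dd\tau=\sigma(y)M(\tau)v$, where $M=\lambda^{-1}e^{\lambda s}e^{-\bA s}$ extends continuously to $[0,1]$. So $\Phi$ is the time-one map of an ordinary differential equation with parameter $v$, and it is of class $\mathcal C^k$. Gronwall's inequality gives $1+\|y_s\|\le(1+\|x\|)e^{c\|v\|}$. Each derivative of $y$ in $(x,v)$ solves a linear equation whose matrix has norm at most $c\|v\|$. The source term is a polynomial in $v$, $\sigma(y)$ and the derivatives of $y$ of lower order, with bounded coefficients. By induction, $y_s$ is $\mathcal C^k$-tame uniformly in $s\in[0,\infty]$.

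All points of a trajectory have the same end point, that is, $\Phi(y_s,e^{-\bA s}v)=\Phi(x,v)$. Differentiating at $s=0$ gives \eqref{eq:inv}.

When $v=0$ we have $y_s=x$. By the mean value theorem, $y_s=x+O(v)$ and $D_xy_s={\bf I}+O(v)$, uniformly in $s$. Let a prime denote the derivative with respect to $v$ in a fixed direction $w$. When we differentiate \eqref{eq:flow} once or twice, the terms that still contain the explicit factor $v$ are $O(v)$. In the other terms we may replace $y$ by $x$, because $\sigma$ and its first derivatives are Lipschitz. This gives
$$
y'_s=\sigma(x)\int_0^se^{-\bA r}w\,\dd r+O(v),\qquad
y''_\infty=2\sum_{i=1}^n\int_0^\infty(y'_s)_i\,\partial_{x_i}\sigma(x)\,e^{-\bA s}w\,\dd s+O(v).
$$
The first formula with $s=\infty$ shows that $D_v\Phi=\sigma(x)\bA^{-1}+O(v)$. We substitute it into the second and use $\int_r^\infty e^{-\bA s}\dd s=\bA^{-1}e^{-\bA r}$ to obtain
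$$
\frac12D_v^2\Phi[w,w]=\sum_{i=1}^n\int_0^\infty\big(\sigma(x)e^{-\bA r}w\big)_i\,\partial_{x_i}\sigma(x)\,\bA^{-1}e^{-\bA r}w\,\dd r+O(v).
$$
Summing over $w=K_1,\dots,K_{d'}$ produces the matrix \eqref{eq:C}, and hence the vector $\tb(x)-b(x)$ of \eqref{eq:coef}. \qed

\section{Proof of Lemma \ref{lem:mom}}
\label{app:mom}

We use a perturbed Lyapunov function, as in \cite{Kus}. Let $\ell(x)=\frac12\log(1+\|x\|^2)$ and $a=\sigma^T\nabla\ell$. Then $a$ and $(1+\|x\|)Da$ are bounded. The matrix ${\bf P}=\int_0^\infty e^{-\bA^Ts}e^{-\bA s}\dd s$ is positive definite and satisfies $\bA^T{\bf P}+{\bf P}\bA={\bf I}$. Set
$$
R(x,v)=\ell(x)+a(x)\cdot\bA^{-1}v+\mu\,v\cdot{\bf P}v .
$$
For a large enough constant $\mu$,
$$
\nabla_xR\cdot\sigma v-\nabla_vR\cdot\bA v=(Da\,\sigma v)\cdot\bA^{-1}v-\mu\|v\|^2\le-\|v\|^2 .
$$
Moreover $R\ge\ell-c$, $|\nabla_xR\cdot b|+\|\nabla_vR\|\le c(1+\|v\|)$ and $\|D_v^2R\|\le c$. The generator $\mathcal L^\eps$ of \eqref{eq:XV} therefore satisfies
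$$
\mathcal L^\eps e^{pR}\le\big(c_p(1+\|v\|^2)-p\eps^{-2}\|v\|^2\big)e^{pR}\le c_p\,e^{pR}
\qquad\text{if }\eps^2\le p/c_p .
$$
For such $\eps$, $e^{-c_pt}e^{pR(X_t,V_t)}$ is a nonnegative local supermartingale. Its initial expectation $\EE[e^{pR(x_0,\eps\eta_0)}]$ is bounded for small $\eps$, since $\eta_0$ is Gaussian. This proves the lemma for $\eps$ below some $\eps_p>0$. For $\eps\in[\eps_p,1]$, Eq.~\eqref{eq:sys} gives $\ell(X_t)\le c+c\eps_p^{-1}\int_0^T\|\eta^\eps_s\|\dd s$. The right-hand side has bounded exponential moments by Jensen's inequality and stationarity. \qed

\section{Proof of Proposition \ref{prop:strong}}
\label{app:strong}

{\it Proof of the second item.}
Let $\Delta=Y-X^0$ and $p\ge2$. We have $\Delta_t=\cO(1)$ and $\Delta_0=r_0(x_0,V_0)$. Subtract \eqref{eq:lim} from \eqref{eq:Y}. Since $\tb$ and $\Gamma$ are Lipschitz, the Burkholder-Davis-Gundy inequality and \eqref{eq:small} give
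$$
\EE\Big[\sup_{s\le t}\|\Delta_s\|^p\Big]\le c\eps^p+c\int_0^t\EE\big[\|\Delta_s\|^p\big]\dd s .
$$
By Gronwall's inequality,
\begin{equation}
\label{eq:Delta}
\sup_{t\le T}\|Y_t-X^0_t\|=\cO(\eps).
\end{equation}
Therefore $X_t-X_t^0=\Delta_t-r_0(X_t,V_t)=\cO(\eps)$. \qed

\medskip\noindent
{\it Proof of the first item.}
Suppose first that $\sigma$ is bounded. Then (H1) holds, and $\|r_0\|\le c\|v\|$ by \eqref{eq:flow}. On each interval of length $\eps^2$, $\eta^\eps$ is a time-rescaled copy of the process with $\eps=1$ on $[0,1]$. Covering $[0,T]$ by such intervals gives $\EE[\sup_{t\le T}\|V_t\|^4]\le c(1+T\eps^{-2})\eps^4\to0$. Together with \eqref{eq:Delta}, this proves the claim.

In general, multiply $\sigma$ by a smooth compactly supported function equal to one on the ball of radius $L+2$, and let $\bar X^\eps$, $\bar X^0$ be the corresponding solutions. If $\sup_{t\le T}\|X_t^0\|\le L$, then $\bar X^0=X^0$. If also $\sup_{t\le T}\|\bar X^\eps_t-\bar X^0_t\|\le1$, then $\bar X^\eps=X^\eps$. The bounded case thus gives, for $\delta\in(0,1)$,
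$$
\limsup_{\eps\to0}\PP\Big(\sup_{t\le T}\|X^\eps_t-X^0_t\|>\delta\Big)\le\PP\Big(\sup_{t\le T}\|X^0_t\|>L\Big),
$$
and the right-hand side tends to zero as $L\to\infty$. \qed

\section{Proof of Lemma \ref{lem:weak}}
\label{app:weak}

Let $Z_s=(Y_s,X^0_s)$. The proof has two steps.

\medskip\noindent
{\it Step 1. Let $r$ be a component of $r_0$, $r_1$ or $r_2$, and let $h\in\mathcal C^1(\RR^{2n})$. If $h$ and $\nabla h$ have polynomial growth, then
\begin{equation}
\label{eq:avg}
\big|\EE[r(X_t,V_t)\,h(Z_t)]\big|\le c\eps^2,\qquad t\in[0,T],
\end{equation}
where $c$ depends on $h$ only through its growth bounds.}

\smallskip\noindent
{\it Proof.}
By (H2) and Lemma \ref{lem:phi} with $k=4$, $r$ is $\mathcal C^2$-tame, and it vanishes at $v=0$. Thus $r(X_t,V_t)=\nabla_vr(X_t,0)\cdot V_t+\cO(\eps^2)$. By \eqref{eq:small} and Proposition \ref{prop:strong}, $h(Z_t)=h(X_t,X_t)+\cO(\eps)$. Hence
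$$
r(X_t,V_t)\,h(Z_t)=\psi(X_t)\cdot V_t+\cO(\eps^2),\qquad\psi(x)\triangleq h(x,x)\nabla_vr(x,0),
$$
where $\psi$ is of class $\mathcal C^1$ and $D\psi$ has polynomial growth. We write $\psi(X_t)=\psi(x_0)+\int_0^tG_s\,\dd s$, with $G_s=D\psi(X_s)\dot X_s=\cO(1/\eps)$. The variable $V_t$ is centered, and its conditional mean given the past up to time $s$ is $e^{-\bA(t-s)/\eps^2}V_s$. Since $\|G_s\|\,\|V_s\|=\cO(1)$, we get, with $\lambda$ as in Appendix \ref{app:phi},
$$
\big|\EE[\psi(X_t)\cdot V_t]\big|
=\Big|\int_0^t\EE\big[G_s\cdot e^{-\bA(t-s)/\eps^2}V_s\big]\dd s\Big|
\le c\int_0^te^{-2\lambda(t-s)/\eps^2}\dd s\le c\eps^2 .
$$
This proves \eqref{eq:avg}. \qed

\medskip\noindent
{\it Step 2. Proof of Lemma \ref{lem:weak}.}

\smallskip\noindent
We use the following classical fact \cite[Sections 2.8--2.9]{Kry}. Consider a stochastic differential equation with Lipschitz coefficients, and suppose that the coefficients and $\phi$ are of class $\mathcal C^3$ with derivatives of polynomial growth. Let $u(s,\cdot)$ be the expectation of $\phi$ after time $t-s$, as a function of the starting point. Then $u$ is a $\mathcal C^{1,2}$ solution of the backward Kolmogorov equation. It is of class $\mathcal C^3$ in space, and its spatial derivatives of orders $0$ to $3$ have polynomial growth, uniformly in $0\le s\le t\le T$. No ellipticity is required.

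By (H1) and (H2), this applies to the pair $(X^{0,y},X^{0,z})$ of solutions of \eqref{eq:lim} started from $y$ and $z$ and driven by the same $W$. We set
$$
u(s,y,z)=\EE\big[\phi(X^{0,y}_{t-s},X^{0,z}_{t-s})\big].
$$
Then $u(t,\cdot)=\phi$ and $u(0,x_0,x_0)=\EE[\phi(X^0_t,X^0_t)]$, so we must compare the values of $\EE[u(s,X_s,X^0_s)]$ at $s=t$ and $s=0$. By Taylor's formula and \eqref{eq:avg},
$$
\EE[u(s,X_s,X^0_s)]=\EE[u(s,Z_s)]-\EE[r_0(X_s,V_s)\cdot\nabla_yu(s,Z_s)]+O(\eps^2)=\EE[u(s,Z_s)]+O(\eps^2).
$$
By \eqref{eq:Y}, $Z$ solves the equation of the pair, with $r_1$ and $r_2$ added to the coefficients of the first component. It\^o's formula and the backward equation give $\EE[u(t,Z_t)]-\EE[u(0,Z_0)]=\int_0^t\EE[S_s]\,\dd s$, where
$$
S=r_1\cdot\nabla_yu+\sum_{i,j=1}^n\Big[\big(r_2\Gamma(Y)^T\big)_{ij}\,\partial^2_{y_iy_j}u+\big(r_2\Gamma(X^0)^T\big)_{ij}\,\partial^2_{y_iz_j}u+\frac12\big(r_2r_2^T\big)_{ij}\,\partial^2_{y_iy_j}u\Big].
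$$
The stochastic integral has mean zero because its integrand is $\cO(1)$. The term in $r_2r_2^T$ is $\cO(\eps^2)$ by \eqref{eq:small}. For each fixed $s$, all the other terms are of the form treated in Step~1, with growth bounds independent of $s$. Hence $|\EE[S_s]|\le c\eps^2$, which completes the proof. \qed

\end{document}
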